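\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mE}{\mathcal E}
\newcommand{\mF}{\mathcal F}
\newcommand{\mK}{\mathcal K}
\newcommand{\mP}{\mathcal P}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\tS}{\tilde S}
\newcommand{\ts}{\tilde s}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
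\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Exotic simple modular categories]{On the abundance of exotic simple modular tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that almost all simple pseudo-unitary modular tensor categories, ordered by rank, do not come from Chern-Simons-Witten theory. Only $O(r)$ simple categories of rank $\leq r$ are Chern-Simons-Witten theories for a compact gauge group. On the other hand, at least a constant times $r(\log r)^2$ simple pseudo-unitary categories of rank $\leq r$ have pairwise distinct modular data, and fusion rules that occur in no such theory. These are Galois conjugates of factors of the centers of the near-group categories of Radchenko and Wheeler. The count is in Section 5, and the questions that remain open are in Section 6.
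\end{abstract}

\maketitle

\section{Introduction}

A compact Lie group $G$ with a nondegenerate level $\lambda\in H^4(BG;\Z)$ is expected to give a modular tensor category (MTC), its Chern-Simons-Witten (CSW) theory. A conjecture of E.~Witten, G.~Moore and N.~Seiberg \cite{MS} predicted that all MTCs arise in this way. E.~Rowell, R.~Stong and Z.~Wang \cite{RSW} proposed to list MTCs by rank instead, as a periodic table of topological phases, partly because they suspected that the conjecture was false. Each row of this table is finite \cite{BRNW}. So it makes sense to ask how much of the table is explained by gauge theory.

In low rank the answer is most of it. The first candidates for exotic, that is non-CSW, theories were Drinfeld centers coming from subfactors \cite{HRW}. The center of the Haagerup category is now known to be a counterexample to the conjecture; see the discussion in \cite{Atlas}. Modular data have been tabulated up to rank $12$ in \cite{NRW}, and numerically up to rank $22$ in \cite{Atlas}, where $271$ of the $3220$ pseudo-unitary data are found to have no CSW realization. Very recently, infinite families of Haagerup-Izumi categories were constructed by T.-C.~Huang \cite{Huang} and by T.~Gannon, A.~Schopieray and H.~Yadav \cite{GSY}, and near-group categories for all cyclic groups were constructed by D.~Radchenko and C.~Wheeler \cite{RW}.

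The elements of the table are the simple MTCs, those with no proper non-trivial fusion subcategory. They cannot be built from smaller theories by stacking or by gauging a finite group. The main result of this paper, Theorem \ref{main}, is that among them the low rank picture is eventually reversed: \emph{the proportion of CSW theories among the simple pseudo-unitary MTCs of rank $\leq r$ is $O((\log r)^{-2})$.} Thus the conjecture fails for a set of simple MTCs of density one.

Our main technique is Galois theory. The center of a near-group category for $\Z_n$, $n$ odd, is the product of a pointed category and a simple MTC $\mE_n$ of rank $\leq n+3$. The quantum dimensions of $\mE_n$ lie in the quadratic field $\Q(\sqrt{n(n+4)})$, so half of the Galois group preserves pseudo-unitarity. For each prime $p$ dividing $n(n+4)$ exactly once, we construct an invariant of the modular data on which the Galois group acts by the Legendre symbol at $p$. A parity argument shows that this invariant is non-zero, so the conjugates can be told apart without knowing the $S$-matrix. A few cases are shown in Table \ref{table}.

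For unitary near-group categories, the simple objects of the center were found by M.~Izumi \cite{Izumi}. The splitting of a pointed factor and a conjectural formula for the modular data are due to D.~Evans and T.~Gannon \cite{EG}; see also \cite{GI}. Proposition \ref{pointed} and the count of simple objects in Theorem \ref{simple} are versions of their results. We give proofs from the fusion rules alone, because \cite{RW} does not provide unitary structures. The conjectural formula is not used.

The result has two limitations. First, our categories are pseudo-unitary, so their modular symbols are unitary in the sense of \cite{RSW}, but we do not construct unitary $F$-matrices. Secondly, we do not settle the stronger open question of whether every unitary MTC is Witt equivalent to a CSW theory \cite{DMNO}\cite{Atlas}.

The paper is organized as follows. In Section \ref{prelim}, we give the definitions and state the results that we quote. In Section \ref{centers}, we construct $\mE_n$ and prove that it is simple. In Section \ref{conjugates}, we separate its Galois conjugates. In Section \ref{count}, we bound the number of simple CSW theories and prove the main theorem. In Section \ref{open}, we discuss open questions.

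\begin{table}[ht]
\caption{Some of the simple MTCs $\mE_n$}\label{table}
\begin{tabular}{|c|c|c|c|}
\hline
$n$ & $n(n+4)$ & rank & pseudo-unitary conjugates\\
\hline\hline
$3$ & $3\cdot 7$ & $6$ & $\geq 2$\\ \hline
$7$ & $7\cdot 11$ & $10$ & $\geq 2$\\ \hline
$11$ & $3\cdot5\cdot 11$ & $14$ & $\geq 4$\\ \hline
$35$ & $3\cdot5\cdot7\cdot13$ & $38$ & $\geq 8$\\ \hline
\end{tabular}
\end{table}

\section{Galois theory of modular data}\label{prelim}

All categories are over $\C$. For an MTC $\mC$, we write $\Irr(\mC)$ for the set of simple types, $d_Z$ for the quantum dimensions, and $\theta_Z$ for the twists. The modular data are $\tS=(\ts_{Y,Z})$, with $\ts_{\one,Z}=d_Z$, and $T=\Diag(\theta_Z)$. They are considered up to relabelling. The matrix $S=\tS/\sqrt{\dim\mC}$ is unitary. We write $\mC(\g,k)$ for the unitary quantum group category of a simple Lie algebra $\g$ at level $k$, and $\mK'$ for the centralizer of a subcategory $\mK$.

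\begin{definition}\label{def}
\begin{enumerate}
\item A spherical fusion category is \emph{pseudo-unitary} if all its quantum dimensions are positive. They are then the Frobenius-Perron dimensions.
\item A non-trivial MTC is \emph{simple} if its only fusion subcategories are the trivial one and itself.
\item Let $\mB$ be a product of a pseudo-unitary pointed MTC and finitely many categories $\mC(\g_i,k_i)$ or their reverses. Let $H$ be a group of invertible objects of $\mB$ with trivial twists, and let $\mB_H$ be the de-equivariantization of $H'$ by $H$. A pseudo-unitary MTC $\mC$ is a \emph{CSW category} if it is a gauging of some $\mB_H$ by a finite group $\Gamma$. This means that $\Rep(\Gamma)\subset\mC$ as a braided subcategory, and the de-equivariantization of $\Rep(\Gamma)'$ is $\mB_H$.
\end{enumerate}
\end{definition}

In (3), $\mB$ is the theory of a torus times a simply connected group, $H$ is a finite central subgroup, and $\Gamma$ is the group of components. We allow all actions of $\Gamma$, which can only enlarge the class.

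Let $\mF$ be a pseudo-unitary fusion category. Its center $\mZ(\mF)$ is a pseudo-unitary MTC of dimension $(\dim\mF)^2$. Let $\Phi:\mZ(\mF)\to\mF$ be the forgetful functor and $I$ its adjoint. The formal codegree of a character $\phi$ of the fusion ring of $\mF$ is $f_\phi=\sum_{U\in\Irr(\mF)}|\phi(U)|^2$. We will use the following known results.

\begin{theorem}\label{known}
\begin{enumerate}
\item \cite{Muger1} We have $\Phi I(Y)\cong\bigoplus_{U}U\ot Y\ot U^*$. The algebra $\End(I(Y))$ is the corner $\bigoplus_U\Hom(U\ot Y,Y\ot U)$ of the tube algebra. Both sums are over $\Irr(\mF)$.

\item \cite{Ostrik} If the fusion ring of $\mF$ is commutative, then $I(\one)=\bigoplus_\phi W_\phi$ is a sum of distinct simple objects indexed by its characters. They satisfy
\[
\theta_{W_\phi}=1,\qquad d_{W_\phi}=\frac{\dim\mF}{f_\phi},\qquad
\frac{\ts_{Z,W_\phi}}{d_{W_\phi}}=\phi(\Phi(Z)).
\]

\item \cite{CG}\cite{NS}\cite{DLN} Let $N$ be the order of the $T$-matrix of $\mZ(\mF)$. The assignment
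\[
s=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\mapsto S,\qquad
t=\begin{pmatrix}1&1\\0&1\end{pmatrix}\mapsto T
\]
defines a representation $\pi$ of $\SL(2,\Z_N)$ with entries in $\Q(\zeta_N)$. For $c$ prime to $N$, the automorphism $\sigma_c:\zeta_N\mapsto\zeta_N^c$ satisfies
\[
\sigma_c(S)=S\,\pi(\Diag(c,c^{-1}))^{\pm1}.
\]
The exponent depends on conventions and will not matter.

\item \cite{Muger2}\cite{GN} If $\mK$ is a fusion subcategory of an MTC $\mC$, then $\dim\mK\cdot\dim\mK'=\dim\mC$. If $\mK$ is modular, then $\mC\cong\mK\boxtimes\mK'$. The adjoint subcategory of $\mC$, generated by all $Z\ot Z^*$ with $Z$ simple, and the maximal pointed subcategory are centralizers of each other.

\item \cite{Br} A ribbon fusion category $\mA$ has, up to equivalence, at most one dominant ribbon functor to an MTC. It is the de-equivariantization by the transparent objects of $\mA$, and is called the modularization of $\mA$.
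\end{enumerate}
\end{theorem}

Our examples rest on the following existence theorem.

\begin{theorem}[{\cite[Corollary 6]{RW}}]\label{existence}
For every $n\geq1$, there is a fusion category whose simple objects are the elements $g$ of $G=\Z_n$ and one more object $X$, with
\begin{equation}\label{rules}
g\ot X=X\ot g=X,\qquad X\ot X=\bigoplus_{g\in G}g\oplus nX.
\end{equation}
\end{theorem}

\section{Centers of near-group categories}\label{centers}

In this section and the next, $n\geq3$ is odd. Put
\[
\Delta=n(n+4),\qquad d=\frac{n+\sqrt\Delta}2,\qquad d'=\frac{n-\sqrt\Delta}2 .
\]
Since $\Delta=(n+2)^2-4$ is not a square, $d$ is irrational. We have $d+d'=n$, $dd'=-n$, $d^2=n(1+d)$ and $d>n$.

Every near-group fusion category has a spherical structure \cite{Thornton}. By (\ref{rules}), its dimensions are $d_g=1$ and $d_X\in\{d,d'\}$. After twisting by an automorphism of $\C$ we may assume $d_X=d$. Fix such a pseudo-unitary category $\mF=\mF_n$.

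The fusion ring has two characters $\phi_+,\phi_-$ which are trivial on $G$, with $\phi_+(X)=d$ and $\phi_-(X)=d'$. Their formal codegrees are
\[
f=n+d^2=d\sqrt\Delta=\dim\mF,\qquad f'=n+d'^2=-d'\sqrt\Delta .
\]
The other characters are the non-trivial characters $\chi$ of $G$, extended by $\chi(X)=0$. They have formal codegree $n$. Write $W=W_{\phi_-}$. Theorem \ref{known}(2) gives
\[
I(\one)=\one\oplus W\oplus\bigoplus_{\chi\neq1}W_\chi,\qquad d_W=1+d,\qquad d_{W_\chi}=2+d.
\]
The image under $\Phi$ of each summand contains $\one$ exactly once. Since $d$ is irrational, it follows that
\begin{equation}\label{images}
\Phi(W)=\one\oplus X,\qquad \Phi(W_\chi)=\one\oplus h_\chi\oplus X
\end{equation}
for some $h_\chi\neq\one$ in $G$. By Theorem \ref{known}(1),
\begin{equation}\label{induced}
\Phi I(g)=ng\oplus\bigoplus_{h\in G}h\oplus nX .
\end{equation}
Taking $g=\one$, we see that $\chi\mapsto h_\chi$ is a bijection from the non-trivial characters to the non-trivial elements of $G$.

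\begin{prop}\label{pointed}
Let $\mP\subset\mZ(\mF)$ be the fusion subcategory of objects $Z$ such that $\Phi(Z)$ does not contain $X$. Then $\mP$ is pointed, with exactly one simple object $\hat g$ above each $g\in G$, and $\mP$ is modular.
\end{prop}

\begin{proof}
The only summand of $I(\one)$ in $\mP$ is $\one$. Hence for $Y,Z\in\mP$,
\begin{equation}\label{full}
\Hom(\Phi Y,\Phi Z)\cong\Hom(Y\ot Z^*,I(\one))\cong\Hom(Y,Z).
\end{equation}
So $\Phi$ is fully faithful on $\mP$.

Next we show that every $g$ is in its image. Write $I(g)=\bigoplus m_ZZ$. By (\ref{induced}), $\sum m_Z^2=n+1$. In Theorem \ref{known}(1), the terms with $U\in G$ form a subalgebra of $\End(I(g))$, which is a twisted group algebra of $G$. Since $G$ is cyclic, this subalgebra is isomorphic to $\C^n$, and so $\sum m_Z\geq n$. Thus $\sum m_Z(m_Z-1)\leq1$, which forces all $m_Z\leq1$. Hence $I(g)$ has $n+1$ simple summands. But $X$ occurs only $n$ times in $\Phi I(g)$, so one summand lies in $\mP$. Its image is simple and contains $g$, so it equals $g$.

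For simple $Z$, put $\langle g,Z\rangle=\ts_{\hat g,Z}/d_Z$. Up to inversion, this is the scalar by which the double braiding acts on $\hat g\ot Z$. Hence
\[
\langle g,\hat h\ot Z\rangle=\langle g,\hat h\rangle\langle g,Z\rangle .
\]
By Theorem \ref{known}(2), $\langle g,W\rangle=1$ and $\langle g,W_\chi\rangle=\chi(g)$.

Let $h\neq\one$, and write $h=h_\chi$. The simple object $\hat h^{-1}\ot W_\chi$ has image $h^{-1}\oplus\one\oplus X$. It is therefore a summand $W_\psi$ of $I(\one)$, with $h_\psi=h^{-1}$. Since $n$ is odd, $h^{-1}\neq h$, and so $\psi\neq\chi$. Thus $\langle\,\cdot\,,\hat h\rangle=\chi\psi^{-1}$ is non-trivial. So $\mP$ is modular.
\end{proof}

\begin{definition}
We let $\mE_n=\mP'$, so that $\mZ(\mF_n)\cong\mP\boxtimes\mE_n$.
\end{definition}

For $Z\in\Irr(\mZ(\mF))$, write $d_Z=a(Z)+b(Z)d$. Here $a(Z)$ is the number of invertible summands of $\Phi(Z)$, and $b(Z)$ is the multiplicity of $X$. The group $G$ acts freely on $\Irr(\mZ(\mF))$ by tensoring with the $\hat g$. It preserves $a$ and $b$, and each orbit contains exactly one object of $\mE_n$.

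If $\Phi(Z)$ contains $g$, then $\hat g^{-1}\ot Z$ is a summand of $I(\one)$. Therefore
\[
\Irr(\mE_n)=\{\one,W\}\sqcup\Sigma\sqcup\Lambda,
\]
where $\Sigma$ consists of the objects of dimension $2+d$, and $\Lambda$ of those with $a=0$, that is, with dimension in $\Z d$. By (\ref{images}), the orbit of each object of $\Sigma$ contains exactly two of the $W_\chi$. Hence $|\Sigma|=(n-1)/2$.

\begin{theorem}\label{simple}
The category $\mE_n$ is a simple pseudo-unitary MTC of rank $\leq n+3$ and dimension $d^2(n+4)$. Each of its non-trivial simple objects has dimension $>n$.
\end{theorem}

\begin{proof}
The dimension is $f^2/n=d^2(n+4)$. A non-trivial simple object of $\mE_n$ is not in $\mP$, so its dimension is at least $d>n$.

The multiplicity of $X$ in $\Phi I(X)=nX\oplus X^{\ot3}$ is $n^2+2n$. This is the sum of $b(Z)^2$ over $\Irr(\mZ(\mF))$, so the sum over $\Irr(\mE_n)$ is $n+2$. Removing the contributions of $W$ and $\Sigma$ gives
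\begin{equation}\label{squares}
\sum_{Z\in\Lambda}b(Z)^2=\frac{n+3}2 .
\end{equation}
Hence the rank is at most $2+\frac{n-1}2+\frac{n+3}2=n+3$.

Let $\mK\subset\mE_n$ be a fusion subcategory not containing $W$. No $W_\chi$ lies in $\mE_n$, so (\ref{full}) holds on $\mK$, and $\Phi$ is fully faithful on $\mK$. If $Z\in\mK$ were simple and non-trivial, then $\Phi(Z)=X$. Then $Z\ot Z$ would contain every $\hat g$, which is impossible since $\mP\cap\mE_n$ is trivial. Therefore every non-trivial fusion subcategory of $\mE_n$ contains $W$.

Suppose that $\mK$ is proper and non-trivial. By Theorem \ref{known}(4), its centralizer in $\mE_n$ is also non-trivial. Both contain $W$, so $W$ centralizes itself and $\ts_{W,W}/d_W=d_W=1+d$. But by Theorem \ref{known}(2) and (\ref{images}), this ratio is $\phi_-(\one\oplus X)=1+d'$, a contradiction.
\end{proof}

\begin{remark}
In an MTC, $\dim\mC/d_Z^2$ is an algebraic integer. For $Z\in\Lambda$, this says that $b(Z)^2$ divides $n+4$. So by (\ref{squares}), the rank is exactly $n+3$ when $n+4$ is squarefree.
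\end{remark}

\section{Pseudo-unitary Galois conjugates}\label{conjugates}

In this section, $S$, $T$, $N$ and $\pi$ refer to $\mZ(\mF_n)$. Since $d_W\in\Q(\zeta_N)$, we have $\sqrt\Delta\in\Q(\zeta_N)$. Let $\Delta_0$ be the squarefree part of $\Delta$. As $\Delta_0\equiv1\pmod 4$, it divides $N$, and
\[
\epsilon(c):=\frac{\sigma_c(\sqrt\Delta)}{\sqrt\Delta}=\prod_{p\mid\Delta_0}\Bigl(\frac cp\Bigr).
\]

For $j\in\Z$, define
\begin{equation}\label{invariant}
M_j=\Bigl(1+2\sum_{Y\in\Sigma}\theta_Y^{-j}\Bigr)
\Bigl(1+2\sum_{Z\in\Lambda}\frac{d_Z^2}{d^2}\,\theta_Z^{\,j}\Bigr).
\end{equation}
For given $n$ and $j$, this depends only on the dimensions and twists of $\mE_n$. Each factor is $1$ plus twice an algebraic integer. Hence $M_j\neq0$ for all $j$.

\begin{prop}\label{legendre}
Let $p$ be a prime dividing $\Delta_0$, and write $N=p^eN'$ with $p\nmid N'$. Choose $j\equiv1\pmod{p^e}$ with $j\equiv0\pmod{N'}$. Then for all $c$ prime to $N$,
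\[
\sigma_c(M_j)=\Bigl(\frac cp\Bigr)M_j .
\]
\end{prop}

\begin{proof}
Let $u$ be the column vector with entries $1$ at $\one$, $-1$ at $W$, and $0$ elsewhere. Then $Tu=u$. Note that
\[
\frac df=-\frac{d'}{f'}=\frac1{\sqrt\Delta},\qquad
\frac1f-\frac1{f'}=\frac{d+d'}{dd'\sqrt\Delta}=-\frac1{\sqrt\Delta}.
\]
So by Theorem \ref{known}(2),
\begin{equation}\label{Su}
(Su)_Z=\frac{a(Z)+b(Z)d}{f}-\frac{a(Z)+b(Z)d'}{f'}=\frac{2b(Z)-a(Z)}{\sqrt\Delta}.
\end{equation}
Hence $\sigma_c(S)u=\epsilon(c)Su$, and Theorem \ref{known}(3) gives
\begin{equation}\label{torus}
\pi(\Diag(c,c^{-1}))u=\epsilon(c)u .
\end{equation}

Next we express $M_i$ as a matrix coefficient of $\pi$. Write $W_\chi=\hat g_\chi\ot Y_\chi$ with $Y_\chi\in\Sigma$. Then $\langle\,\cdot\,,\hat g_\chi\rangle=\chi$. So as $\chi$ varies, $g_\chi$ runs once through the non-trivial elements of $G$, while $Y_\chi$ runs twice through $\Sigma$. Since $\theta_{W_\chi}=1$, we get
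\[
\sum_{g\in G}\theta_{\hat g}^{\,i}=1+2\sum_{Y\in\Sigma}\theta_Y^{-i}.
\]
The function $2b-a$ takes the value $-1$ on $\one$, $1$ on $W$, $0$ on $\Sigma$, and $2d_Z/d$ on $\Lambda$. Using the unitarity of $S$, (\ref{Su}), and the factorization $\mP\boxtimes\mE_n$, we compute
\begin{equation}\label{coefficient}
u^{\dagger}S^{-1}T^iSu=\frac1\Delta\sum_{Z\in\Irr(\mZ(\mF))}(2b(Z)-a(Z))^2\theta_Z^{\,i}=\frac2\Delta M_i .
\end{equation}

Clearly $\sigma_c(M_j)=M_{cj}$, and $cj$ modulo $N$ depends only on $c$ modulo $p^e$. So we may assume $c\equiv1\pmod{N'}$, and then $\epsilon(c)=(\frac cp)$. Choose $x\equiv-c^{-1}\pmod{p^e}$ with $x\equiv0\pmod{N'}$. Let $w\in\SL(2,\Z_N)$ be $s^{-1}$ modulo $p^e$ and the identity modulo $N'$. Checking modulo $p^e$ and $N'$ separately, we find
\[
s^{-1}t^{cj}s=\begin{pmatrix}1&0\\-cj&1\end{pmatrix}=t^x\,w\,\Diag(c,c^{-1})\,t^x
\]
in $\SL(2,\Z_N)$. Since $Tu=u$, (\ref{torus}) and (\ref{coefficient}) give
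\[
\frac2\Delta M_{cj}=\Bigl(\frac cp\Bigr)\,u^\dagger\pi(w)u .
\]
The element $w$ does not depend on $c$. Comparing with $c=1$ proves the proposition.
\end{proof}

Let $\nu(n)$ be the number of primes that divide $n(n+4)$ exactly once.

\begin{theorem}\label{many}
There are at least $2^{\nu(n)-1}$ pseudo-unitary MTCs with the fusion rules of $\mE_n$ and with pairwise distinct modular data.
\end{theorem}

\begin{proof}
Let $\epsilon(c)=1$, and twist $\mE_n$ by an automorphism of $\C$ extending $\sigma_c$. The resulting MTC has the same fusion rules and the same dimensions, so it is pseudo-unitary. Its invariants (\ref{invariant}) are $\sigma_c(M_j)$. Since $M_j\neq0$, Proposition \ref{legendre} shows that its modular data determine $(\frac cp)$ for every $p\mid\Delta_0$. There are at least $\nu(n)$ such primes, and the signs $(\frac cp)$ can be prescribed arbitrarily subject to their product being $1$.
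\end{proof}

\section{CSW realizations and the count}\label{count}

\subsection{Simple CSW categories}

Let $\mA(\g,k)$ be the adjoint subcategory of $\mC(\g,k)$. Let $L$ be the group of invertible objects of $\mC(\g,k)$, and $J\subset L$ the subgroup of those lying in $\mA(\g,k)$.

\begin{prop}\label{reduction}
A simple CSW category $\mC$ is either pointed of prime rank, or, up to reversing the braiding, the modularization of some $\mA(\g,k)$. In the second case,
\begin{equation}\label{rankbound}
\rank\mC\geq\frac{\rank\mC(\g,k)}{|L|\,|J|}.
\end{equation}
\end{prop}

\begin{proof}
We use the notation of Definition \ref{def}(3). The symmetric subcategory $\Rep(\Gamma)$ cannot be all of $\mC$. So it is trivial, and $\mC=\mB_H$.

Let $\Psi:H'\to\mC$ be the de-equivariantization functor. By Theorem \ref{known}(4), the adjoint subcategory $\mA_i$ of each quantum group factor lies in $H'$. Each simple $Y\in\mC$ is a summand of $\Psi(U)$ for some simple $U$, and $U\ot U^*$ lies in the product of the $\mA_i$. So if every $\Psi(\mA_i)$ is trivial, then $Y\ot Y^*=\one$. In this case $\mC$ is pointed, and its group has prime order because $\mC$ is simple. Otherwise some $\Psi(\mA_i)$ generates $\mC$, and Theorem \ref{known}(5) applies.

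By Theorem \ref{known}(4), the transparent simple objects of $\mA(\g,k)$ are the elements of $J$. Simple objects in different $J$-orbits have images with no common summand. Hence $\rank\mC\geq\rank\mA(\g,k)/|J|$.

Finally, consider the common fixed space of the fusion matrices of the elements of $L$. Since these are permutation matrices, its dimension is the number of $L$-orbits on $\Irr(\mC(\g,k))$. Since they are diagonalized by the $S$-matrix, its dimension is also the number of simple objects centralizing $L$, which is $\rank\mA(\g,k)$. So $\rank\mA(\g,k)\geq\rank\mC(\g,k)/|L|$.
\end{proof}

We now make (\ref{rankbound}) explicit for non-pointed $\mC$. The rank of $\mC(\g,k)$ is the number of dominant weights of level $\leq k$. The group $L$ is the center of the simply connected group, except that $|L|=2$ for $E_8$ at level $2$ \cite{Fuchs}. For types $A$, $B$, $D$ at level $1$, the category $\mA(\g,k)$ is pointed, so these cases do not occur.

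\vspace{.1in}
\noindent{\bf Case 1.} $\g=\mathfrak{sl}_m$ with $m,k\geq2$. Put $\kappa=m+k$ and $v=\min(m,k)$. We have $|L|=m$. Also $|J|\leq\gcd(m,k)\leq v$, since the weights of $\mA(\g,k)$ lie in the root lattice. Hence
\begin{equation}\label{typeA}
\rank\mC\geq\frac1{mv}\binom{\kappa-1}{k}=\frac1{v^2}\binom{\kappa-1}{v-1},\qquad 2\leq v\leq\frac\kappa2 .
\end{equation}

\noindent{\bf Case 2.} $\g=B_l,C_l$ or $D_l$ with $l\geq 2$ and $k\geq2$. Put $k'=\lfloor k/2\rfloor$. Here $|L|\leq4$, and every fundamental weight has level $\leq2$. Hence
\begin{equation}\label{typeBCD}
\rank\mC\geq\frac1{16}\binom{l+k'}{l}.
\end{equation}

\noindent{\bf Case 3.} $\g=C_l$ and $k=1$. There are $l+1$ weights, so $\rank\mC\geq(l+1)/4$.

\vspace{.1in}
\noindent{\bf Case 4.} $\g$ is exceptional. Here $|L|\leq3$, and some fundamental weight has level $\leq2$. So $\rank\mC\geq k/18$.

\begin{theorem}\label{few}
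The number of simple CSW categories of rank $\leq r$, up to equivalence, is $O(r)$.
\end{theorem}

\begin{proof}
A group of prime order has two nondegenerate quadratic forms up to isomorphism, so there are at most $2r$ pointed examples. Each pair $(\g,k)$ gives at most two further categories. It remains to count the pairs.

In Case 1 with $v=2$, (\ref{typeA}) gives $\kappa\leq4r+1$, so there are $O(r)$ pairs. For $v\geq3$, the right side of (\ref{typeA}) is at least a constant times $\kappa^2$. This is clear for $v=3,4$, and for $v\geq5$ it is at least $\binom{\kappa-1}4/\kappa^2$. So $m+k=O(\sqrt r)$, and again there are $O(r)$ pairs.

In Case 2 with $k'=1$, (\ref{typeBCD}) gives $l<16r$. For $k'\geq2$, we have $\binom{l+k'}l\geq\binom{l+k'}2$, so $l+k=O(\sqrt r)$. Each of these gives $O(r)$ pairs, and so do Cases 3 and 4.
\end{proof}

\begin{theorem}\label{notCSW}
For all sufficiently large odd $n$, no CSW category has the fusion rules of $\mE_n$.
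\end{theorem}

\begin{proof}
Suppose that the CSW category $\mC$ has these fusion rules. Then it is simple and not pointed. Up to reversal, there is a modularization $\Psi:\mA(\g,k)\to\mC$. By Theorem \ref{simple}, every non-trivial simple $Y\in\mC$ satisfies
\begin{equation}\label{gap}
d_Y>n\geq\rank\mC-3 .
\end{equation}
We show that this leaves finitely many pairs $(\g,k)$. Since $\dim\mE_n$ is strictly increasing in $n$, that will prove the theorem.

In Case 4, for large $k$ the adjoint representation is a non-invertible simple object of $\mA(\g,k)$. It is not transparent, so its image has a non-trivial simple summand, of dimension $\leq248$. Then (\ref{gap}) bounds the rank, and hence bounds $k$.

In the other cases, let $V$ be the vector representation. Every simple $U\in\mA(\g,k)$ is a summand of a tensor power of $V$. So if $\Psi(V\ot V^*)$ were a multiple of $\one$, then every $\Psi(U\ot U^*)$ would be too, and $\mC$ would be pointed. Thus (\ref{gap}) gives
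\begin{equation}\label{vector}
\rank\mC<d_V^2+3 .
\end{equation}
Write $[y]_z=\sin(\pi y/z)/\sin(\pi/z)$, so that $[y]_z\leq\min(y,z-y)$ for integers $0<y<z$. For $\mathfrak{sl}_m$, $\mathfrak{so}_m$ and $\mathfrak{sp}_{2l}$, the dimension $d_V$ is
\[
[m]_{m+k},\qquad [m-1]_{m+k-2}+1,\qquad [2l+1]_{2(l+k+1)}-1,
\]
respectively. Hence $d_V\leq v$ in Case 1, and $d_V\leq2\min(l,k)+1$ in Cases 2 and 3.

In Case 1, (\ref{typeA}) and (\ref{vector}) give $\binom{\kappa-1}{v-1}<v^2(v^2+3)$. The left side is at least $2^{v-1}$, which bounds $v$. It is also at least $\kappa-1$, which then bounds $\kappa$. In Case 2, $\binom{l+k'}l$ is at least $2^{\min(l,k')}$ and at least $l+k'$, so the same argument applies. In Case 3, (\ref{vector}) bounds $l$ directly.
\end{proof}

\subsection{The count}

\begin{prop}\label{sum}
There is a constant $C_0>0$ such that for all large $x$,
\[
\sum_{3\leq n\leq x,\ n\ \mathrm{odd}}2^{\nu(n)}\geq C_0\,x(\log x)^2 .
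\]
\end{prop}

\begin{proof}
For odd $n$, the numbers $n$ and $n+4$ are coprime. So $2^{\nu(n)}$ is the number of pairs $(q_1,q_2)$ of squarefree positive integers such that each prime factor of $q_1$ divides $n$ exactly once, and each prime factor of $q_2$ divides $n+4$ exactly once.

Fix an odd squarefree $q\leq x^{1/3}$ and a factorization $q=q_1q_2$. The odd $n$ satisfying these conditions form $\varphi(q)$ residue classes modulo $2q^2$, where $\varphi$ is Euler's function. For large $x$, at least $x\varphi(q)/4q^2$ of them lie in $[3,x]$. Summing over the factorizations, we see that our sum is at least
\[
\frac x4\sum_{q\leq x^{1/3}}\gamma(q),\qquad\text{where}\quad
\gamma(q)=\prod_{p\mid q}\frac{2(p-1)}{p^2},
\]
and $q$ runs over odd squarefree integers.

Put $y=x^{1/18}$, and let $Q$ be the set of odd squarefree integers with all prime factors $\leq y$. By Mertens' theorems,
\[
R:=\sum_{q\in Q}\gamma(q)=\prod_{2<p\leq y}(1+\gamma(p))
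\]
is at least a constant times $(\log y)^2$. Also, for large $y$,
\[
\sum_{q\in Q}\gamma(q)\log q=R\sum_{2<p\leq y}\frac{\gamma(p)\log p}{1+\gamma(p)}
\leq2R\sum_{p\leq y}\frac{\log p}p\leq3R\log y .
\]
So the $q\in Q$ with $q>y^6=x^{1/3}$ contribute at most $R/2$ to $R$. The remaining terms give the required bound.
\end{proof}

\begin{theorem}\label{main}
There are constants $C_1,C_2>0$ such that for all large $r$:
\begin{enumerate}
\item there are at most $C_1r$ simple CSW categories of rank $\leq r$;
\item there are at least $C_2\,r(\log r)^2$ simple pseudo-unitary MTCs of rank $\leq r$ with pairwise distinct modular data, none of which has the fusion rules of a CSW category.
\end{enumerate}
In particular, the proportion of CSW categories among the simple pseudo-unitary MTCs of rank $\leq r$ is $O((\log r)^{-2})$. This holds whether we count equivalence classes or modular data.
\end{theorem}

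\begin{proof}
Part (1) is Theorem \ref{few}. For (2), take the categories of Theorem \ref{many} for all odd $n$ with $3\leq n\leq r-3$, omitting the finitely many $n$ not covered by Theorem \ref{notCSW}. They are simple and have rank $\leq r$ by Theorem \ref{simple}. Different values of $n$ give different global dimensions, and hence different modular data. Proposition \ref{sum} with $x=r-3$ gives the lower bound.
\end{proof}

\section{Conjectures and Further Questions}\label{open}

\subsection{Condensation and Witt equivalence}

Definition \ref{def}(3) allows only invertible objects to condense. One may also condense an arbitrary connected \'etale algebra, which corresponds to an arbitrary conformal extension. We expect that this does not change the conclusion.

\begin{conj}
For large odd $n$, the category $\mE_n$ is not a subcategory of the category of local modules over any connected \'etale algebra in a CSW category.
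\end{conj}

Our method does not prove this, because the bound (\ref{rankbound}) fails for such algebras. For example, conformal embeddings condense quantum group categories of arbitrarily large rank to categories of rank $\leq4$.

Since $\mP\boxtimes\mE_n$ is a Drinfeld center, $\mE_n$ is Witt equivalent to a pointed category. So these examples cannot decide whether quantum groups generate the unitary Witt group \cite{DMNO}. The candidates for that problem are the completely anisotropic categories of \cite{Atlas}.

\subsection{The size of the periodic table}

The factor $(\log r)^2$ in Theorem \ref{main} comes from Galois conjugation. Up to Galois conjugation, Theorem \ref{notCSW} gives $r/2-O(1)$ exotic simple categories of rank $\leq r$. By Theorem \ref{few}, exotic orbits therefore make up a positive proportion of the Galois orbits containing a simple pseudo-unitary MTC. We do not know whether this proportion tends to one.

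The number of all MTCs of rank $\leq r$ grows faster than any polynomial, because of twisted doubles of finite groups; see \cite{BRNW}. These doubles are not simple. It remains open whether the number of simple MTCs of rank $\leq r$ is bounded by a polynomial in $r$.

\begin{thebibliography}{BRNW}

\bibitem[BCPT]{Atlas} J.~Berean-Dutcher, C.~C\'ordova, J.~Parra-Martinez, R.~Tuddenham, \emph{The Anyon Atlas}, arXiv:2610.25439.

\bibitem[Br]{Br} A.~Brugui\`eres, \emph{Cat\'egories pr\'emodulaires, modularisations et invariants des vari\'et\'es de dimension 3}, Math. Ann. 316 (2000).

\bibitem[BRNW]{BRNW} P.~Bruillard, S.-H.~Ng, E.~Rowell, Z.~Wang, \emph{Rank-finiteness for modular categories}, J. Amer. Math. Soc. 29 (2016).

\bibitem[CG]{CG} A.~Coste, T.~Gannon, \emph{Remarks on Galois symmetry in rational conformal field theories}, Phys. Lett. B 323 (1994).

\bibitem[DLN]{DLN} C.~Dong, X.~Lin, S.-H.~Ng, \emph{Congruence property in conformal field theory}, Algebra Number Theory 9 (2015).

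\bibitem[DMNO]{DMNO} A.~Davydov, M.~M\"uger, D.~Nikshych, V.~Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. 677 (2013).

\bibitem[EG]{EG} D.~Evans, T.~Gannon, \emph{Near-group fusion categories and their doubles}, Adv. Math. 255 (2014).

\bibitem[F]{Fuchs} J.~Fuchs, \emph{Simple WZW currents}, Comm. Math. Phys. 136 (1991).

\bibitem[GI]{GI} P.~Grossman, M.~Izumi, \emph{Infinite families of potential modular data related to quadratic categories}, Comm. Math. Phys. 380 (2020).

\bibitem[GN]{GN} S.~Gelaki, D.~Nikshych, \emph{Nilpotent fusion categories}, Adv. Math. 217 (2008).

\bibitem[GSY]{GSY} T.~Gannon, A.~Schopieray, H.~Yadav, \emph{On Haagerup-Izumi fusion categories}, arXiv:2609.25185.

\bibitem[H]{Huang} T.-C.~Huang, \emph{Cyclic Haagerup-Izumi fusion categories at every odd order}, arXiv:2609.15986.

\bibitem[HRW]{HRW} S.-M.~Hong, E.~Rowell, Z.~Wang, \emph{On exotic modular tensor categories}, Commun. Contemp. Math. 10 (2008).

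\bibitem[I]{Izumi} M.~Izumi, \emph{The structure of sectors associated with Longo-Rehren inclusions II. Examples}, Rev. Math. Phys. 13 (2001).

\bibitem[M1]{Muger1} M.~M\"uger, \emph{From subfactors to categories and topology II}, J. Pure Appl. Algebra 180 (2003).

\bibitem[M2]{Muger2} M.~M\"uger, \emph{On the structure of modular categories}, Proc. London Math. Soc. 87 (2003).

\bibitem[MS]{MS} G.~Moore, N.~Seiberg, \emph{Taming the conformal zoo}, Phys. Lett. B 220 (1989).

\bibitem[NRW]{NRW} S.-H.~Ng, E.~Rowell, X.-G.~Wen, \emph{Classification of modular data up to rank 12}, arXiv:2308.09670.

\bibitem[NS]{NS} S.-H.~Ng, P.~Schauenburg, \emph{Congruence subgroups and generalized Frobenius-Schur indicators}, Comm. Math. Phys. 300 (2010).

\bibitem[O]{Ostrik} V.~Ostrik, \emph{Pivotal fusion categories of rank 3}, Mosc. Math. J. 15 (2015).

\bibitem[RSW]{RSW} E.~Rowell, R.~Stong, Z.~Wang, \emph{On classification of modular tensor categories}, Comm. Math. Phys. 292 (2009).

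\bibitem[RW]{RW} D.~Radchenko, C.~Wheeler, \emph{Real quadratic fields and finite quantum dilogarithms I}, arXiv:2609.21892.

\bibitem[Th]{Thornton} J.~Thornton, \emph{Generalized near-group categories}, Ph.D. thesis, University of Oregon, 2012.

\end{thebibliography}

\end{document}
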